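\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\bx}{\mathbf{x}}
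\newcommand{\bp}{\mathbf{p}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\px}{\partial_{\mathbf{x}}}
\newcommand{\pX}{\partial_{\mathbf{X}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\red}{/\!\!/}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Higher symmetries of the super Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All symmetries of the Dirac operator on $\mR^{m|2n}$, $m\ge3$, are determined, with no restriction on the order, the symbol or the superdimension. Their algebra is a quantum Hamiltonian reduction by $\mathfrak{osp}(1|2)$. It is generated by the conformal algebra $\mathfrak{osp}(m+1,1|2n)$ and one further first order operator. The symmetries of each order are computed as a representation of the conformal algebra. In contrast with the classical case, not every conformal Killing spinor-tensor is the symbol of a symmetry. The obstruction is a single irreducible representation, located in order $2n$. Along the way we prove that the conformal algebra generates all symmetries of the super Laplace operator.
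\end{abstract}

\section{Introduction}

This paper classifies the symmetries of the super Dirac operator $\px$ on $\mR^{m|2n}$. These are the differential operators $D$ with $\px D=\delta\px$ for some differential operator $\delta$, taken modulo left multiples of $\px$. Coulembier and De Bie \cite{CD} introduced $\px$ and proved that its first order symmetries with scalar symbol are given by $\mathfrak{osp}(m+1,1|2n)$. They left the higher symmetries as an open question. We remove the restrictions on both the order and the symbol. As in \cite{CD}, we assume $m\ge3$ and take coefficients in the super Clifford algebra. No condition is imposed on the superdimension $M=m-2n$.

For $n=0$ much is known. Eastwood \cite{Ea} showed that the symmetries of the Laplace operator correspond to conformal Killing tensors and form a quotient of $\cU(\mathfrak{so}(m+1,1))$; see \cite{LS} for a ring-theoretic treatment. Michel \cite{Mi} classified the symmetries of the Dirac operator in even dimension, by equivariant quantization of conformal Killing tensors of hook type. The reduction by $\mathfrak{osp}(1|2)$ used below goes back to Vasiliev \cite{Va}. This and other realizations of the classical algebra are reviewed in \cite[Section 3]{SS}. On superspace even the scalar problem was left open. Coulembier, Somberg and Sou\v{c}ek \cite{CSS} constructed symmetries of the super Laplace operator from the enveloping algebra, but could not prove completeness, for lack of Bernstein--Gelfand--Gelfand resolutions.

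Our first group of results concerns the algebra of symmetries. Theorem \ref{thmLap} proves the completeness left open in \cite{CSS}. Theorem \ref{thmAmb} shows that every symmetry of $\px$ comes from a polynomial operator on the ambient superspace $\mR^{m+1,1|2n}$. Theorem \ref{thmGen} shows that the symmetries are generated by the conformal algebra and the operator $E_1\partial_{x_2}-E_2\partial_{x_1}$. It also gives the relations for the subalgebra generated by the conformal symmetries.

The second group concerns the symmetries of a given order $r$. From the classical case one expects them to correspond to the solutions of a conformal Killing equation, and these in turn to ambient tensors of shape $(r,r,1^k)$ modulo traces. Theorem \ref{thmMain} shows that both expectations hold in all orders other than $2n$ and $2n+1$, and computes the exact deviation in these two orders. In particular, for $n\ge1$ there is an explicit solution of the Killing equation which is not the symbol of any symmetry. These exceptions come from the Berezinian and occur for every value of $M$.

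The proofs use no semisimplicity for the conformal algebra. For the Laplace operator a regular sequence takes the place of the resolutions. The Dirac operator is reduced to the Laplace operator by an idempotent, in the spirit of the translation principle. The exceptions are found with the correspondence of \cite{BGG} between modules over a Grassmann algebra and complexes on projective space.

Section \ref{secPrel} fixes the notation and introduces the ambient superspace. Section \ref{secLap} treats the super Laplace operator, and Section \ref{secAlg} the algebra of symmetries of $\px$. In Section \ref{secKill} we solve the equations satisfied by the symbols. In Section \ref{secMod} we decide which solutions are symbols of symmetries.

\section{Preliminaries}\label{secPrel}

Throughout, $m\ge3$ and $n\ge0$, and all algebras are complex. Tensor products and Schur functors are those of super vector spaces. Formulas written for even vectors are extended by the sign rule.

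\subsection{The super Dirac operator and its symmetries}

Let $V=\mC^{m|2n}$ with its orthosymplectic form $\ip{\cdot}{\cdot}$, and let $E_1,\dots,E_m$ be an orthonormal basis of its even part. The super Clifford algebra $\Cl(V)$ is defined by $vw+wv=-2\ip vw$. It has a second $\mathbb Z_2$-gradation, the \emph{Clifford parity}, in which all vectors are odd. We identify $\Cl(V)$ with $\Lambda V$ by antisymmetrization. If $\theta_v$ and $\iota_v$ denote exterior multiplication and contraction by $v$, then
\begin{equation}\label{leftright}
v\,t=(\theta_v-\iota_v)t,\qquad t\,v=(-1)^j(\theta_v+\iota_v)t\qquad\text{for }t\in\Lambda^jV.
\end{equation}

Let $x=(x_1,\dots,x_m,\grave x_1,\dots,\grave x_{2n})$ be the coordinates on $\mR^{m|2n}$. Let $\cO$ be the algebra of smooth superfunctions over a fixed nonempty connected open subset of $\mR^m$. Write $\cD$ for the differential operators with coefficients in $\cO$, and put $\cA=\cD\otimes\Cl(V)$. The vector variable $\bx$ and the Dirac operator $\px$ are the images of $x$ and of the gradient $\nabla_x$ in $\cA$. By \cite[Section 5]{CD} they generate $\mathfrak{osp}(1|2)$, with
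\begin{equation}\label{osp12}
\bx^2=-\ip xx,\qquad \px^2=-\Delta,\qquad \px\bx+\bx\px=-2\mE-M,
\end{equation}
where $\mE$ is the Euler operator.

For a left ideal $I$ in an algebra $A$, write $A\red I$ for the algebra $\{f\in A\mid If\subset I\}/I$.

\begin{definition}
The \emph{symmetry algebras} are $\Sym(\Delta)=\cD\red\cD\Delta$ and $\Sym(\px)=\cA\red\cA\px$. The order of a class is the least order of a representative. The classes of order at most $r$ form the subspace $\Sym_r$.
\end{definition}

The principal symbol $\sigma_r(D)$ lies in $\gr\cA=\cO\otimes\mC[p]\otimes\Cl(V)$, where $p$ is the symbol of $\nabla_x$. We put $\bp=\sigma_1(\px)$ and $\cR_V=\mC[p]/(\ip pp)$. The element $\ip pp=-\bp^2$ is not a zero divisor. Hence the symbols of elements of $\cD\Delta$ and $\cA\px$ are the left multiples of $\ip pp$ and $\bp$ respectively, and
\begin{equation}\label{factor}
f\bp\in\ip pp\gr\cA\quad\Longleftrightarrow\quad f\in(\gr\cA)\,\bp .
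\end{equation}

\subsection{The ambient superspace}

Let $W=\mC e_+\oplus V\oplus\mC e_-$, where $e_\pm$ are even null vectors orthogonal to $V$ with $\ip{e_+}{e_-}=1$. Then $\mg=\mathfrak{osp}(W)\cong\Lambda^2W$ is the complexification of $\mathfrak{osp}(m+1,1|2n)$. Let $\cD_W$ be the algebra of polynomial differential operators in a variable $X\in W$, and put $\cA_W=\cD_W\otimes\Cl(W)$. The operators
\[
\bX,\qquad \pX,\qquad \ip XX,\qquad \Delta_W,\qquad h=\mE_W+\tfrac12(M+2)
\]
span $\ms\cong\mathfrak{osp}(1|2)$, graded by Clifford parity. The last three span $\ms_0\cong\mathfrak{sl}_2$. The algebra $\ms$ commutes with the copy of $\mg$ spanned by
\[
K(v,w)=L(v,w)-\tfrac14(vw-wv),\qquad L(v,w)=\ip vX\partial_w-\ip wX\partial_v .
\]

We filter $\cD_W$ and $\cA_W$ by giving coordinates, derivatives and Clifford generators degree one. The adjoint action of $\ms$ preserves this filtration. It is therefore completely reducible, because all finite dimensional $\mathfrak{osp}(1|2)$-modules are \cite{DH}. Let $P$ be the symbol of $\nabla_X$. Then $\gr\cD_W=\mC[X,P]$, and $SL_2$ acts on the pair $(X,P)$. Put
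\[
\cR=\mC[X,P]/(\ip XX,\ip XP,\ip PP),\qquad a=\ip{e_-}X,\qquad b=\ip{e_-}P .
\]

\begin{lemma}\label{lemReg}
The sequence $\ip XX,\ip XP,\ip PP,a,b$ is regular in $\mC[X,P]$.
\end{lemma}
\begin{proof}
Filtering by the degree in the odd variables reduces the claim to $n=0$. The zero set is then the product of $\mC^2$ with the variety of pairs of orthogonal null vectors in $\mC^m$. For $m\ge3$ this variety has dimension $2m-3$. So five homogeneous polynomials cut out a set of codimension five, and hence they form a regular sequence.
\end{proof}

Where $a$ is invertible we use the coordinates $(a,\rho,x)$ defined by
\[
X=a\left(e_++x+(\rho-\tfrac12\ip xx)e_-\right).
\]
This embeds $\cD_W$ in $\widetilde\cD=\cD\otimes\mC\langle a^{\pm1},\partial_a,\rho,\partial_\rho\rangle$, and $\cA_W$ in $\widetilde\cA=\widetilde\cD\otimes\Cl(W)$. We put $\gamma=1+\frac12e_-\bx$, which has inverse $1-\frac12e_-\bx$.

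\begin{lemma}\label{lemFlat}
The maps $D\mapsto D$ and $D\mapsto\gamma D\gamma^{-1}$ induce isomorphisms
\[
\Sym(\Delta)\cong\widetilde\cD\red\widetilde\cD\ms_0,\qquad \Sym(\px)\cong\widetilde\cA\red\widetilde\cA\ms .
\]
\end{lemma}
\begin{proof}
We have $\ip XX=2a^2\rho$ and $h=a\partial_a+\frac12(M+2)$. The chain rule gives
\[
a\pX=\px+e_-(a\partial_a-\rho\partial_\rho-\mE)+(e_++\bx-\tfrac12\ip xx e_-)\partial_\rho .
\]
Conjugation by $\gamma$ fixes $e_-$. It sends $e_+$ to $e_++\bx-\frac12\ip xxe_-$ and, by \eqref{osp12}, $\px$ to $\px-e_-(\mE+\frac M2)$. With $\vartheta=h-\partial_\rho\rho$ we obtain
\begin{equation}\label{gauge}
\gamma^{-1}\bX\gamma=a(e_++\rho e_-),\qquad
\gamma^{-1}\pX\gamma=a^{-1}(\px+e_+\partial_\rho+e_-\vartheta).
\end{equation}
Squaring gives $\Delta_W=a^{-2}(\Delta+2\partial_\rho\vartheta)$. So the left ideal $\widetilde\cD\ms_0$ is generated by $\rho,h,\Delta$, and the left ideal $\gamma^{-1}\widetilde\cA\ms\gamma$ by $\rho,h,e_+,\px$. The corresponding quotients are
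\[
\mC[a^{\pm1},\partial_\rho]\otimes\cD/\cD\Delta\qquad\text{and}\qquad
\mC[a^{\pm1},\partial_\rho]\otimes(\mC\oplus\mC e_-)\otimes\cA/\cA\px .
\]
A class is annihilated by $h$, by $\rho$ or by $e_+$ exactly when it does not involve $a$, $\partial_\rho$ or $e_-$ respectively. Annihilation by the remaining generator is the definition of a symmetry.
\end{proof}

\subsection{Tensor modules}

For a partition $\lambda$, let $S_\lambda W$ be the Schur functor applied to $W$. Let $T_\lambda$ be the quotient of $S_\lambda W$ by the traces, that is, by the projections of the tensors containing the metric as a factor. We put
\[
T_{r,k}=T_{(r,r,1^k)}\quad(r\ge1,\ k\ge0),\qquad T_{0,0}=\mC,\qquad T_{0,k}=0\quad(k>0),
\]
and $\cH_s=T_{(s)}$, with $\cH_{-1}=0$. Thus $\bigoplus_s\cH_s\cong\mC[P]/(\ip PP)$ and $T_{1,k}=\Lambda^{k+2}W$.

The harmonic polynomials of degree $s$ on $W$ form an irreducible $\mg$-module when $s>2n-m$; see \cite{Co} or \cite[Section 2.3]{CD}. They have the same dimension as $\cH_s$ and map nontrivially to it. So the modules $\cH_s$ with $s\ge\max(2n-1,0)$ are irreducible.

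Let $F=\mC^{2|1}$ be the natural $\ms$-module. Its basis corresponds to $X$, $P$ and the generator $\Xi$ of $\Lambda W$. As $\mg\oplus\ms$-modules,
\begin{equation}\label{cauchy}
\gr\cA_W=\mC[X,P]\otimes\Lambda W=S(W\otimes F)=\bigoplus_\lambda S_\lambda W\otimes S_\lambda F .
\end{equation}
By \cite{BR}, $S_\lambda F$ is nonzero exactly when $\lambda_3\le1$, and it is then irreducible for $\mathfrak{gl}(F)$. Its restriction to $\mathfrak{gl}_2$ is the sum of the $S_\mu\mC^2$ for which $\lambda/\mu$ has at most one box in each row. The summand $S_\mu\mC^2$ has degree $|\lambda/\mu|$ in $\Xi$. Statements about natural maps between Schur functors are statements about symmetric groups, so they may be checked for $W$ purely even and of large dimension.

\section{Symmetries of the super Laplace operator}\label{secLap}

A \emph{conformal Killing tensor} of rank $r$ is an element $\sigma\in\cO\otimes\cR_V$, of degree $r$ in $p$, with $\ip p{\nabla_x}\sigma=0$.

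\begin{lemma}\label{lemCKT}
Let $X_V$ and $P_V$ be the components of $X$ and $P$ in $V$. The substitution $x=X_V/a$, $p=aP_V-bX_V$ identifies the conformal Killing tensors of rank $r$ with the elements of degree $2r$ in $\cR^{SL_2}$.
\end{lemma}
\begin{proof}
Filter by the degree in the odd components of $p$. The lowest part of a conformal Killing tensor consists of classical conformal Killing tensors on a connected open subset of $\mR^m$. For $m\ge3$ and bounded rank these form a finite dimensional space \cite{Ea}. So the solutions of rank $r$ form a finite dimensional space. It is stable under $\mE$ and $\partial_{x_i}$, and $[\mE,\partial_{x_i}]=-\partial_{x_i}$. Hence each $\partial_{x_i}$ is nilpotent on it, and all solutions are polynomial.

By Lemma \ref{lemReg}, $\cR$ embeds in $\cR[a^{-1}]$. There the first two relations give
\begin{equation}\label{XP}
X=a(e_++x-\tfrac12\ip xxe_-),\qquad P=a^{-1}\left(bX+p-\ip xpe_-\right),
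\end{equation}
and the third becomes $\ip pp=0$. Thus $\cR[a^{-1}]=\mC[a^{\pm1},b]\otimes\mC[x]\otimes\cR_V$. The algebra $\mathfrak{sl}_2$ acts by the derivations
\[
a\partial_b,\qquad a\partial_a-b\partial_b,\qquad \tau=b\partial_a+a^{-2}\ip p{\nabla_x}.
\]
Its invariants in $\cR[a^{-1}]$ are therefore the conformal Killing tensors.

Suppose that $f/a^k$ is invariant, with $f\in\cR$ and $k\ge1$. Applying $\tau$, which preserves $\cR$, gives $kbf=a\tau(f)$. By Lemma \ref{lemReg} this forces $f\in a\cR$. By induction on $k$, all invariants lie in $\cR$.
\end{proof}

\begin{theorem}\label{thmLap}
In the sequence $\cU(\mg)\to\cD_W\red\cD_W\ms_0\to\Sym(\Delta)$, given by the operators $L(v,w)$ and Lemma \ref{lemFlat}, the first map is surjective and the second is an isomorphism. The principal symbol gives $\gr\Sym(\Delta)\cong\cR^{SL_2}$.
\end{theorem}
\begin{proof}
If $D$ is a symmetry of order $r$, then $[\Delta,D]\in\cD\Delta$ has symbol $2\ip p{\nabla_x}\sigma_r(D)$. So $\gr_r\Sym(\Delta)$ embeds in the space of conformal Killing tensors of rank $r$.

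The left action of $\ms_0$ on $\cD_W/\cD_W\ms_0$ is the adjoint action, and $\gr(\cD_W/\cD_W\ms_0)$ is a quotient of $\cR$. By complete reducibility, $\gr(\cD_W\red\cD_W\ms_0)$ is a quotient of $\cR^{SL_2}$. By the first fundamental theorem for $SL_2$, this algebra is generated by the components of $X\wedge P$. These are the symbols of the $L(v,w)$, which proves the first claim.

The vector field $L(v,w)$ becomes a first order element of $\Sym(\Delta)$, whose symbol is obtained by substituting \eqref{XP}. We thus have maps
\[
\cR^{SL_2}_{2r}\twoheadrightarrow\gr_{2r}(\cD_W\red\cD_W\ms_0)\to\gr_r\Sym(\Delta)\hookrightarrow\{\text{conformal Killing tensors of rank }r\}.
\]
Their composition is the bijection of Lemma \ref{lemCKT}. Hence all three are bijective.
\end{proof}

\section{The algebra of symmetries of the super Dirac operator}\label{secAlg}

Put $\cB=\Sym(\Delta)\otimes\Cl(W)$ and $\varepsilon=1-\frac12\bX\pX$. Let $\cA_W^\ms$ denote the invariants of the adjoint action of $\ms$.

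\begin{theorem}\label{thmAmb}
The element $\varepsilon$ defines an idempotent of $\cB$, and
\[
\Sym(\px)\;\cong\;\cA_W^\ms/(\cA_W\ms)^\ms\;\cong\;\varepsilon\cB\varepsilon .
\]
In particular, every symmetry of $\px$ has a representative with polynomial coefficients.
\end{theorem}
\begin{proof}
Let $A$ be either $\cA_W$ or $\widetilde\cA$. Since $\ms_0$ contains no Clifford generators, Lemma \ref{lemFlat} and Theorem \ref{thmLap} give $A\red A\ms_0=\cB$ in both cases. The relations of $\ms$ give
\[
\bX\varepsilon=-\tfrac12\pX\bX^2,\qquad \pX\varepsilon=\pX h+\tfrac12\bX\pX^2 .
\]
Therefore $\ms\varepsilon\subset A\ms_0$, while $1-\varepsilon\in A\ms$. So $\varepsilon$ is an idempotent of $\cB$, and right multiplication by $\varepsilon$ is a section of the projection $A/A\ms_0\to A/A\ms$.

Now $A\red I$ is the opposite of the endomorphism algebra of the module $A/I$. Hence $f\mapsto f\varepsilon$ is an isomorphism $A\red A\ms\to\varepsilon\cB\varepsilon$. The right-hand side does not depend on the choice of $A$. So the natural map $\cA_W\red\cA_W\ms\to\widetilde\cA\red\widetilde\cA\ms\cong\Sym(\px)$ is an isomorphism. Finally, $\cA_W\red\cA_W\ms$ is the space of $\ms$-invariants in $\cA_W/\cA_W\ms$. By complete reducibility this is $\cA_W^\ms/(\cA_W\ms)^\ms$.
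\end{proof}

The operators $K(v,w)$ become first order symmetries whose leading terms are the conformal Killing vector fields. This is the realization of $\mg$ in \cite[Section 7]{CD}. For later use we note that \eqref{gauge} and $\rho\partial_\rho=\partial_\rho\rho-1$ give
\begin{equation}\label{epsflat}
\gamma^{-1}\varepsilon\gamma\equiv-\tfrac12e_+(e_-+\px)\pmod{\widetilde\cA\rho+\widetilde\cA h}.
\end{equation}
Let $\Sym^+(\px)$ be the part of $\Sym(\px)$ of even Clifford parity, and let $w_j,w^j$ be dual bases of $W$.

\begin{theorem}\label{thmGen}
\begin{itemize}
\item[(i)] The image of $\cU(\mg)$ in $\Sym(\px)$ is $\Sym^+(\px)$. The algebra $\Sym(\px)$ is generated by $\mg$ and $Y=E_1\partial_{x_2}-E_2\partial_{x_1}$.
\item[(ii)] The kernel of $\cU(\mg)\to\Sym^+(\px)$ is generated by two families. The first consists of the polarizations of
\[
q(v)=\sum_jK(v,w_j)K(v,w^j)-\frac{M-1}4\ip vv .
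\]
The second consists of the elements of degree four in the kernel of $\cU(\mg)\to\cA_W$. Their leading terms form $S_{(2,2,2,2)}W\subset S^4\mg$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $V_l$ be the irreducible $\mathfrak{sl}_2$-module of dimension $l+1$, with $V_{-1}=0$. The irreducible $\ms$-modules restrict to $V_l\oplus V_{l-1}$ with $l\ge0$. For $\lambda=(i)$ the restriction of $S_\lambda F$ is $V_i\oplus V_{i-1}$. For $\lambda=(j+l,j,1^k)$ with $j\ge1$ it is $V_{l+1}\oplus2V_l\oplus V_{l-1}$. So \eqref{cauchy} gives
\begin{equation}\label{invariants}
\gr\cA_W^\ms=\mC\oplus\bigoplus_{r\ge1,\,k\ge0}S_{(r,r,1^k)}W ,
\end{equation}
and the summand with index $(r,k)$ has Clifford parity $k$.

For $j\ge2$, the summand $\Lambda^jW$ is spanned by the components of a tensor $\phi_j$ which is a linear combination of $\Xi^j$ and $X\wedge P\wedge\Xi^{j-2}$. Neither term is invariant by itself, so both coefficients are nonzero. Comparing the terms $\Xi^{j+2}$ shows that $\phi_2\wedge\phi_j$ is a nonzero multiple of $\phi_{j+2}$. For $W$ purely even and large, the product of components $(\phi_2)_{12}^{\,r-1}(\phi_{k+2})_{1\cdots k+2}$ is a highest weight vector of weight $(r,r,1^k)$. It is nonzero because $(\phi_2)_{12}$ is not a zero divisor. Hence $\phi_2$ generates the even part of \eqref{invariants}, and $\phi_2$ and $\phi_3$ generate all of it.

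The components of $\phi_2$ are the symbols of the $K(v,w)$. Those of $\phi_3$ lift uniquely to odd elements $\Phi(t)\in\cA_W^\ms$ of degree three, with $t\in\Lambda^3W$. By Theorem \ref{thmAmb}, $\mg$ generates $\Sym^+(\px)$, and $\mg$ and the $\Phi(t)$ generate $\Sym(\px)$.

The projection of $t\in\Lambda^3W\subset\cA_W$ onto the invariants is $c\,\Phi(t)$ for a constant $c$. Modulo $\cA_W\ms$ this projection equals $\varepsilon t$. Take $t=e_-E_1E_2$, which commutes with $\gamma$. By \eqref{epsflat}, modulo the left ideal generated by $\rho,h,e_+,\px$ we have
\[
\gamma^{-1}\varepsilon t\gamma\equiv\tfrac12e_+e_-\px E_1E_2\equiv-\px E_1E_2\equiv-2Y .
\]
Since $m\ge3$, the operator $Y$ is not in $\cA\px$, so $c\ne0$.

It remains to show that $t$ generates the $\mg$-module $\Lambda^3W$. Under $\mathfrak{so}(m+2)$ it generates $\Lambda^3W_{\bar0}$: this module is irreducible for $m\ne4$, and for $m=4$ the vector $t$ is neither self-dual nor anti-self-dual. The elements $K(E_i,w)$ with $w$ odd then replace the factors of $E_1\wedge E_2\wedge E_3$, one at a time, by arbitrary odd vectors. Applying $\mathfrak{so}(m+2)$ once more gives all of $\Lambda^3W$.

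(ii) The algebra $S(\mg)=S(\Lambda^2W)$ is the multiplicity-free sum of the $S_\lambda W$ for which all columns of $\lambda$ have even length. The ideal generated by $S_\mu W$ is the sum of those with $\lambda\supset\mu$ \cite{AD}. So the kernel of the surjection from $S(\mg)$ onto the even part of \eqref{invariants} is generated by $S_{(2,2,2,2)}W$. It follows that the second family generates the kernel of $\cU(\mg)\to\cA_W$.

By complete reducibility, $(\cA_W\ms)^\ms$ is the image of $(\cA_W\otimes\ms)^\ms$ under multiplication. We have $\ms\cong S^2F$, and the invariants in an even tensor power of $F$ are spanned by complete contractions \cite{LZ}. Hence the even part of $(\cA_W\otimes\ms)^\ms$ is generated, as a left module over the even invariants, by the copy of $S^2W$ in $S^2W\otimes S^2F\otimes\ms$. With $\xi=\ip vX$, this copy is spanned by the polarizations of
\[
\xi^2\otimes\Delta_W+\partial_v^2\otimes\ip XX-(\xi\partial_v+\partial_v\xi)\otimes h-\xi v\otimes\pX+\partial_vv\otimes\bX .
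\]
Multiplication sends this element to $q(v)$. Indeed, in the expansion of $\sum_jK(v,w_j)K(v,w^j)$ the terms with two factors $L$ give the first three products plus $\frac12(M-2)\ip vv$. The mixed terms give the last two products plus $\ip vv$. The remaining terms give $-\frac14(M+1)\ip vv$. The three constants add up to $\frac14(M-1)\ip vv$.
\end{proof}

\section{Conformal Killing spinor-tensors}\label{secKill}

\begin{definition}
The space $\cK_{r,k}$ of \emph{conformal Killing spinor-tensors} consists of the $\omega\in\cO\otimes\cR_V\otimes\Lambda^{k+1}V$, of degree $r+1$ in $p$, which satisfy
\[
\bp\,\omega=\omega\,\bp=0,\qquad \ip p{\nabla_x}\omega=0 .
\]
We put $\cK_r=\bigoplus_{k\ge0}\cK_{r,k}$. The \emph{reduced symbol} of $D\in\Sym_r(\px)$ is $\omega_r(D)=\sigma_r(D)\bp$, taken modulo $\ip pp$.
\end{definition}

By \eqref{factor}, $\omega_r$ is well defined and has kernel $\Sym_{r-1}(\px)$.

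To pass to the ambient space, let $\cN=\cR\otimes\Lambda W$. The elements of degree $d$ in $\cR$ and $j$ in $\Lambda W$ have bidegree $(d,j)$. The four operators $\theta_1=\theta_X$, $\theta_2=\theta_P$, $\iota_1=\iota_X$ and $\iota_2=\iota_P$ anticommute on $\cN$. Let $\cZ$ be the space of $SL_2$-invariants in their joint kernel. Let $\cC$ be the space of $SL_2$-invariants in the quotient of $\cN$ by the sum of their images. The product $\nu=\theta_1\theta_2\iota_1\iota_2$ induces $\mg$-morphisms
\[
\nu:\cC_{d,j}\to\cZ_{d+4,j}.
\]

\begin{lemma}\label{lemSymb}
The map $\omega\mapsto\gamma\omega e_+\gamma^{-1}$ identifies $\cK_{r,k}$ with $\cZ_{2r+2,k+2}$. Under this identification, $\omega_r$ is a $\mg$-morphism $\Sym_r(\px)\to\cK_r$ whose image contains $\cK_r\cap\nu(\cC)$. Every element of $\nu(\cC)$ has the form $\omega=\bp f\bp$.
\end{lemma}
\begin{proof}
By \eqref{leftright}, $\cZ$ consists of the elements of $\cR^{SL_2}\otimes\Cl(W)$ annihilated on both sides by $\bX$ and $\bP$. By \eqref{XP},
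\[
\gamma^{-1}\bX\gamma=ae_+,\qquad\gamma^{-1}\bP\gamma=be_++a^{-1}\bp .
\]
The elements of $\Cl(W)$ annihilated on both sides by $e_+$ form $\Cl(V)e_+$. So the four conditions single out the elements $\gamma\omega e_+\gamma^{-1}$ with $\bp\omega=\omega\bp=0$. Since $\ip p{\nabla_x}\gamma=\frac12e_-\bp$, such an element is annihilated by $\ip p{\nabla_x}$ if and only if $\omega$ is. Conjugation by $\gamma$ preserves the degree in $\Lambda W$, so Lemma \ref{lemCKT} gives the first claim. Note that $\omega$ has no scalar component, because $\theta_p\omega=0$.

Filter $\cB$ by the order in $\Sym(\Delta)$, so that $\gr\cB=\cN^{SL_2}$ by Theorem \ref{thmLap}. By \eqref{epsflat}, a symmetry $D$ of order $r$ corresponds to the element $-\frac12\gamma De_+(e_-+\px)\gamma^{-1}$ of $\varepsilon\cB\varepsilon$. This element has order exactly $r+1$, with symbol $\frac12\gamma\omega_r(D)e_+\gamma^{-1}$. The relation $\px D=\delta\px$ gives $\bp\,\omega_r(D)=0$, and clearly $\omega_r(D)\bp=0$. Hence the symbol lies in $\cZ$. Equivariance holds because $\mg$ commutes with $\varepsilon$.

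The idempotent $\varepsilon$ has order one and symbol $-\frac12\bX\bP$. If $u\in\cB$ has order $r-1$ and symbol $f$, then $\varepsilon u\varepsilon$ has order at most $r+1$, with symbol $\frac14\bX\bP f\bX\bP$ in that order. By \eqref{leftright} this is a fixed nonzero multiple of $\nu f$. So the image of $\omega_r$ contains $\cK_r\cap\nu(\cC)$. The last claim follows from $\gamma^{-1}\bX\bP\gamma=e_+\bp$ and $e_+\Cl(W)e_+=\Cl(V)e_+$.
\end{proof}

\begin{lemma}\label{lemCoinv}
We have $\cC_{0,0}=\mC$, $\cC_{0,1}=W$ and $\cC_{2r-2,k+2}\cong T_{r,k}$ for $r\ge1$, $k\ge0$. All other components of $\cC$ vanish.
\end{lemma}
\begin{proof}
The quotient $\cN/(\theta_1\cN+\theta_2\cN)$ is the quotient of \eqref{cauchy} by the ideal generated by the metric of $W$ tensored with $S^2F$. It therefore equals $\bigoplus_\lambda T_\lambda\otimes S_\lambda F$. The operators $\iota_1$ and $\iota_2$ are the odd root vectors of $\mathfrak{gl}(F)$ which lower the degree in $\Xi$. Since $S_\lambda F$ is irreducible, its quotient by their images is its component of highest degree in $\Xi$. This component is $S_\mu\mC^2$, where $\mu$ is $\lambda$ without its first column. It has $SL_2$-invariants exactly when $\lambda$ is $\emptyset$, $(1)$ or $(r,r,1^k)$.
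\end{proof}

\begin{proposition}\label{propNu}
The kernel of $\nu:\cC\to\cZ$ is the direct sum of
\[
\cH_0\subset\cC_{0,0},\qquad\cH_1\subset\cC_{0,1},\qquad\cH_{2n+1}\subset\cC_{4n,m+1},\qquad\cH_{2n}\subset\cC_{4n,m+2}.
\]
The cokernel is the direct sum of $\cH_0$, $\cH_{2n}$ and $\cH_{2n-1}$, in the respective bidegrees $(2,2)$, $(4n+2,m)$ and $(4n+2,m+1)$.
\end{proposition}
\begin{proof}
On $\mP^3$, with homogeneous coordinates $u_1,u_2,v_1,v_2$, consider the complex
\[
\cL^i=\cN\otimes\cO_{\mP^3}(i)\quad(i\in\mathbb Z),\qquad \mathsf d=u_1\theta_1+u_2\theta_2+v_1\iota_1+v_2\iota_2 .
\]
Let $SL_2$ act on $u$ and $v$ so that $\mathsf d$ is invariant. Give $u_\alpha$ bidegree $(-1,-1)$ and $v_\alpha$ bidegree $(-1,1)$, so that $\mathsf d$ preserves the bidegree. For each value of the first component of the bidegree the complex is bounded below. We compute the $SL_2$-invariant part of the hypercohomology $\mathbb H^\bullet$ in two ways.

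\emph{Step 1.} The sheaf $\cO_{\mP^3}(i)$ has only $H^0$, for $i\ge0$, and $H^3$, for $i\le-4$. The space $H^3(\cO_{\mP^3}(-4))$ is spanned by $(u_1u_2v_1v_2)^{-1}$, of bidegree $(4,0)$. So the first hypercohomology spectral sequence has a single higher differential. It maps the quotient of $\cN$ by the four images to the joint kernel.

This differential is natural in the module $\cN$ over the Grassmann algebra on $\theta_\alpha,\iota_\alpha$, so it is a universal multiple of $\nu$. The multiple is nonzero, because for the regular module $\cL$ is the Koszul complex, which is exact. Hence
\begin{equation}\label{hyper}
(\mathbb H^{-1})^{SL_2}_{d+4,j}=(\ker\nu)_{d,j},\qquad(\mathbb H^{0})^{SL_2}_{d,j}=(\operatorname{coker}\nu)_{d,j}.
\end{equation}

\emph{Step 2.} We compute the cohomology sheaves of $\cL$ on the open set $u\ne0$. This set is an $SL_2$-homogeneous vector bundle over the projective line with coordinates $u$. It therefore suffices to consider the fibre $u_2=0$, where the complex is $\cN[u_1^{\pm1},v_1,v_2]$.

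Let $\eta_1,\eta_2,\eta_3$ be Grassmann variables of cohomological degree $-1$ and bidegree $(2,0)$, anticommuting with $\theta_\alpha$ and $\iota_\alpha$. Consider
\[
\mC[X,P]\otimes\Lambda W\otimes\Lambda[\eta_1,\eta_2,\eta_3]\otimes\mC[u_1^{\pm1},v_1,v_2]
\]
with the differential $\mathsf d_0+\mathsf d_1$, where
\begin{align*}
\mathsf d_0&=u_1\theta_1+\ip PP\partial_{\eta_3}-u_1(v_1\eta_1+v_2\eta_2),\\
\mathsf d_1&=v_1\iota_1+v_2\iota_2+\ip XX\partial_{\eta_1}+\ip XP\partial_{\eta_2}.
\end{align*}
Its square vanishes, since $\theta_1\iota_1+\iota_1\theta_1=\ip XX$ and $\theta_1\iota_2+\iota_2\theta_1=\ip XP$. The components of fixed degree and bidegree are finite dimensional, so the filtrations below are finite on each of them. Setting the $\eta_i$ to zero and projecting to $\cR$ is a chain map to $\cN[u_1^{\pm1},v_1,v_2]$. Filtering by the degree in $u,v$ and applying Lemma \ref{lemReg} shows that it is a quasi-isomorphism.

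Let $\mathsf w$ be the degree in $X$ minus the degree in $\Lambda W$. Then $\mathsf d_0$ preserves $\mathsf w$, and $\mathsf d_1$ raises it. The three terms of $\mathsf d_0$ act on separate tensor factors.
\begin{itemize}
\item The complex $(\mC[X]\otimes\Lambda W,\theta_1)$ is a tensor product over a basis of $W$, and each factor has one-dimensional cohomology. Its cohomology is spanned by the Berezinian $\beta_W$, the product of the $2n$ odd coordinates of $X$ and the $m+2$ even basis vectors. It has bidegree $(2n,m+2)$, and $\mg=[\mg,\mg]$ acts trivially on its class.
\item The second term has cohomology $\bigoplus_s\cH_s$.
\item The third is a Koszul differential. Its cohomology is spanned by $\eta_1\eta_2$ and annihilated by $v_1$ and $v_2$.
\end{itemize}
So the cohomology of $\mathsf d_0$ is the sum of the spaces
\begin{equation}\label{classes}
u_1^t\,\beta_W\,\eta_1\eta_2\,\cH_s\qquad(t\in\mathbb Z,\ s\ge0).
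\end{equation}
It is concentrated in a single value of $\mathsf w$. Hence it is also the cohomology of $\mathsf d_0+\mathsf d_1$, and $v_1,v_2$ annihilate the latter.

The space \eqref{classes} has degree $t-2$ and bidegree $(2n+s+4-t,\,m+2-t)$, and these determine $s$ and $t$. Under the diagonal torus of $SL_2$, the variables $X,P,u_1,\eta_1,\eta_2$ have weights $1,-1,-1,2,0$. So \eqref{classes} has the single weight $2n+2-s-t$. It is therefore the fibre of the homogeneous bundle
\[
\cH_s\otimes\cO_{\mP^1}(l),\qquad l=t+s-2n-2,
\]
on the line $v=0$.

On the open set $v\ne0$ the argument is the same, with $u,\theta$ and $v,\iota$ interchanged. Now $\mathsf w$ is the degree in $X$ plus the degree in $\Lambda W$, and the cohomology of $(\mC[X]\otimes\Lambda W,\iota_1)$ is spanned by $1$. We obtain the spaces $v_1^t\eta_1\eta_2\cH_s$, of degree $t-2$ and bidegree $(s+4-t,\,t)$. They give the bundles $\cH_s\otimes\cO_{\mP^1}(l)$ with $l=t+s-2$ on the line $u=0$.

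\emph{Step 3.} The cohomology sheaves are supported on two disjoint lines, so the second spectral sequence degenerates. The cohomology of $\cO_{\mP^1}(l)$ has $SL_2$-invariants only in $H^0$ for $l=0$ and in $H^1$ for $l=-2$, and they are one-dimensional. So for each $s\ge0$ the module $\cH_s$ contributes four times to the invariant hypercohomology:
\[
\begin{array}{c|c|c|c}
\text{line}&l&\text{total degree}&\text{bidegree}\\\hline
v=0&0&2n-s&(2s+2,\ M+s)\\
v=0&-2&2n-s-1&(2s+4,\ M+s+2)\\
u=0&0&-s&(2s+2,\ 2-s)\\
u=0&-2&-s-1&(2s+4,\ -s)
\end{array}
\]
In each of the total degrees $-1$ and $0$ the contributions have distinct bidegrees. Comparison with \eqref{hyper} proves the proposition.
\end{proof}

\section{The $\mathfrak{osp}(m+1,1|2n)$-modules of symmetries}\label{secMod}

Proposition \ref{propNu} leaves three irreducible modules of symbols to be examined. The identity operator accounts for the first. For the other two we use
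\[
\Omega=E_1\cdots E_m\,\partial_{\grave x_1}\cdots\partial_{\grave x_{2n}},\qquad\beta=\sigma_{2n}(\Omega).
\]
Let $\grave\bx$ be the part of $\bx$ containing the anticommuting variables.

\begin{lemma}\label{lemBer}
\begin{itemize}
\item[(i)] The operator $\Omega$ is a symmetry of $\px$. Its reduced symbol lies in $\cK_{2n,m-2}$ but not in $\nu(\cC)$.
\item[(ii)] If $n\ge1$, then $\grave\bx\beta\bp$ lies in $\cK_{2n}$ but is not the reduced symbol of a symmetry.
\end{itemize}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{notin}
\beta\notin\bp\,\gr\cA+(\gr\cA)\,\bp .
\end{equation}
Otherwise \eqref{leftright} gives $\beta=\theta_pf+\iota_pf'$. Since $\theta_p\beta=0$, applying $\iota_p\theta_p$ gives $\ip pp\iota_pf'=0$. Hence $\beta=\theta_pf$. This is impossible, because every monomial of $\theta_pf$ contains an even component of $p$ or an odd basis vector of $V$.

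(i) The product of $\Omega$ with any $\partial_{\grave x_i}$ vanishes, so $\px\Omega=(-1)^{m-1}\Omega\px$. The reduced symbol $\beta\bp=\pm\iota_p\beta$ has exterior degree $m-1$. If it were in $\nu(\cC)$, then Lemma \ref{lemSymb} and \eqref{factor} would give $\beta-\bp f\in(\gr\cA)\bp$ for some $f$. This contradicts \eqref{notin}.

(ii) The odd components of $p$ annihilate $\beta$. Hence $\bp\,\grave\bx\beta=(-1)^m\grave\bx\beta\bp$ and $\ip p{\nabla_x}(\grave\bx\beta)=0$, so $\grave\bx\beta\bp\in\cK_{2n}$. By \eqref{factor}, a symmetry with this reduced symbol would have a representative $\grave\bx\Omega+D'$ with $D'$ of order less than $2n$.

Equation \eqref{osp12} for the anticommuting variables alone gives
\[
\px\grave\bx+\grave\bx\px=2n-2\sum_i\grave x_i\partial_{\grave x_i}.
\]
Therefore $\px\grave\bx\Omega\equiv2n\,\Omega$ modulo $\cA\px$, and we would have $2n\,\Omega+\px D'\in\cA\px$. Taking symbols of order $2n$ contradicts \eqref{notin}.
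\end{proof}

\begin{theorem}\label{thmMain}
Let $m\ge3$ and $n\ge0$. For every $r\ge0$ the reduced symbol gives an isomorphism of $\mg$-modules
\[
\Sym_r(\px)/\Sym_{r-1}(\px)\;\cong\;\bigoplus_{k\ge0}\cS_{r,k},
\]
with submodules $\cS_{r,k}\subset\cK_{r,k}$ described as follows.
\begin{itemize}
\item[(i)] We have $\cS_{r,k}=\cK_{r,k}$ for $(r,k)\ne(2n,m-1)$, and
\[
\cK_{2n,m-1}/\cS_{2n,m-1}\cong\cH_{2n-1}.
\]
\item[(ii)] We have $\cS_{r,k}\cong T_{r,k}$, except for three pairs $(r,k)$. For these there are exact sequences
\begin{gather*}
0\to T_{2n,m-2}\to\cS_{2n,m-2}\to\cH_{2n}\to0,\\
0\to\cH_{2n+1}\to T_{2n+1,m-1}\to\cS_{2n+1,m-1}\to0,\\
0\to\cH_{2n}\to T_{2n+1,m}\to\cS_{2n+1,m}\to0.
\end{gather*}
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas \ref{lemSymb} and \ref{lemCoinv}, the image of $\omega_r$ is a submodule of $\cK_r$. For $r\ge1$ it contains the images of the maps $\nu:T_{r,k}\to\cK_{r,k}$. By Proposition \ref{propNu}, the quotient of $\bigoplus_r\cK_r$ by all these images is
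\[
\cH_0\oplus\cH_{2n}\oplus\cH_{2n-1},
\]
with summands located at $(r,k)=(0,0)$, $(2n,m-2)$ and $(2n,m-1)$. Each nonzero summand is irreducible.

The first summand is reached by the identity operator, and the second by Lemma \ref{lemBer}(i). The third is zero for $n=0$. For $n\ge1$, Lemma \ref{lemBer}(ii) shows that $\omega_{2n}$ is not surjective. Its image in $\cH_{2n}\oplus\cH_{2n-1}$ is thus a proper submodule containing $\cH_{2n}$, and so equals $\cH_{2n}$. This proves the decomposition and (i).

Part (ii) follows from the kernel in Proposition \ref{propNu}, since $\cC_{4n,m+1}\cong T_{2n+1,m-1}$ and $\cC_{4n,m+2}\cong T_{2n+1,m}$.
\end{proof}

\begin{corollary}
For $n\ge1$ the only symmetries of order zero are the constants, and
\[
\Sym_1(\px)\cong\mC\oplus\bigoplus_{j\ge2}\Lambda^jW .
\]
In particular, the space of first order symmetries is infinite dimensional.
\end{corollary}
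\begin{proof}
No exception in Theorem \ref{thmMain} has $r\le1$. The maps $t\mapsto\varepsilon t\varepsilon$ on $\Lambda^jW$ split the filtration.
\end{proof}

The symmetries with scalar symbol have $k=0$. So the classification in \cite[Section 7]{CD} is the statement $\cS_{1,0}\cong\Lambda^2W=\mg$. For $n=0$ the obstruction $\cH_{2n-1}$ vanishes, and $\Omega$ is the volume element of the Clifford algebra.

\begin{remark}
The assumption $m\ge3$ cannot be dropped, however large $n$ is. For $m=2$ put $I=-E_1E_2$. Then $I^2=-1$, and the bosonic part of $\px$ is $E_1(\partial_{x_1}+I\partial_{x_2})$. Hence $\exp(x_1+Ix_2)\,\partial_{\grave x_1}\cdots\partial_{\grave x_{2n}}$ is a symmetry. Its reduced symbol is not polynomial, so Theorem \ref{thmAmb} fails for $m=2$.
\end{remark}

\end{document}
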